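\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On the frame set for Gabor systems with B-spline windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n$ be the B-spline of order $n\ge2$. We decide exactly when the Gabor system $\G(Q_n;\alpha,\beta)$ is a frame in three unbounded regions: for the hat function $Q_2$ with $\alpha\beta\le1/2$, for the hat function with $\beta\le2$, and for every order with $\alpha\beta$ below an absolute constant. In these regions, the system with $\alpha<n$ and $\alpha\beta=p/q$ fails to be a frame precisely when $nq|\beta-N|\le\min(\gcd(N,p),N-1)$ for some integer $N\ge2$. For $p/q\le1/2$ this solves the case $p>1$ left open by Stangl and Frederick. We also show that the rule breaks down just above $1/2$, and we find new obstructions on $\alpha\beta=4/5$. The method adapts the treatment of the Haar window by Dai and Zhu: a bounded null sequence is forced to live on orbits of a circle map that avoid a hole.
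\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $g\in L^2(\R)$ and $\alpha,\beta>0$, consider the \emph{Gabor system}
\[
\G(g;\alpha,\beta)=\{e^{2\pi i l\beta x}g(x-k\alpha):k,l\in\Z\}.
\]
It is a \emph{frame} if $\sum_{h\in\G(g;\alpha,\beta)}|\langle f,h\rangle|^2$ is comparable to $\|f\|_2^2$ on $L^2(\R)$. The pairs $(\alpha,\beta)$ with this property form the \emph{frame set} of $g$.

The \emph{B-splines} are $Q_1=\chi_{[-1/2,1/2]}$ and $Q_n=Q_{n-1}*Q_1$. For $n\ge2$, the size of the support, the density theorem and the Balian--Low theorem confine the frame set of $Q_n$ to
\begin{equation}\label{adm}
0<\alpha<n,\qquad 0<\alpha\beta<1 .
\end{equation}
We assume $n\ge 2$ and \eqref{adm} throughout, and write fractions $p/q$ in lowest terms. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $\delta>0$ with the following property. Suppose that one of these conditions holds:
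\begin{enumerate}
\item[(A)] $n=2$ and $\alpha\beta\le 1/2$;
\item[(B)] $n=2$ and $\beta\le2$;
\item[(C)] $n\ge2$ and $\alpha\beta<\max\big(\delta,\frac1{n+1}\big)$.
\end{enumerate}
\begin{enumerate}
\item[(i)] If $\alpha\beta=p/q$, then $\G(Q_n;\alpha,\beta)$ is a frame if and only if
\begin{equation}\label{rule}
|\beta-N|>\frac{\min\big(\gcd(N,p),\,N-1\big)}{nq}\quad\text{for every integer }N\ge2 .
\end{equation}
\item[(ii)] If $\alpha\beta\notin\Q$, then $\G(Q_n;\alpha,\beta)$ is a frame if and only if $\beta\notin\{2,3,\dots\}$.
\end{enumerate}
The ``only if'' parts hold on the whole region \eqref{adm}.
\end{thm}

We do not determine the frame set outside (A), (B) and (C), and we do not compute $\delta$. The next theorem shows that some restriction is needed and that $1/2$ is the best constant in (A).

\begin{thm}\label{limits}
The following systems satisfy \eqref{rule} and are not frames.
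\begin{enumerate}
\item[(i)] $\G\big(Q_n;\frac1{3d},\frac{3(d+1)}2\big)$, for every $n\ge2$ and every even $d\ge2$. Here $\alpha\beta=\frac12+\frac1{2d}$.
\item[(ii)] $\G\big(Q_2;\frac4{5\beta},\beta\big)$, for at least $\kappa k$ values of $\beta$ with $|\beta-4k-\frac45|<\frac1{20}$. Here $k$ is any sufficiently large integer and $\kappa>0$ is a constant.
\end{enumerate}
\end{thm}

\subsection{Background and reformulation of Theorem \ref{main}}
Few frame sets are known completely. The list includes the characteristic function of an interval \cite{DS} and the Haar function \cite{DZ}. It was recently extended to the totally positive functions \cite{TP} and the first Hermite function \cite{FP}. The case of $Q_n$, $n\ge2$, is one of Christensen's open problems \cite{Ch}.

The lines $\beta=2,3,\dots$ lie outside the frame set \cite{GJKP}, and Gr\"ochenig \cite{Gm} conjectured that nothing else in \eqref{adm} does. Various frame regions were found in \cite{KS,CKK,LN,AFKO,GS1}. Lemvig and Nielsen \cite{LN} disproved the conjecture by showing that there is no frame when
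\begin{equation}\label{LNobs}
\alpha\beta=p/q,\qquad \beta>3/2,\qquad \dist(\beta,\Z)\le\frac1{nq}.
\end{equation}
Further obstructions appear in \cite{Gp,GS2,Le}. Theorem \ref{limits}(i) is an instance of the partition of unity obstruction of \cite{Gp}, and we include it only to mark the threshold.

In the other direction, Stangl and Frederick \cite{SF} proved that for $n=2$, $p=1$ and $\beta\ge3/2$ there is no obstruction besides \eqref{LNobs}. When $p=1$ the problem is governed by the zeros of a single Zak transform, which are also studied in \cite{HL}, and we claim no priority in that case. When $p>1$ one has to control the rank of a $p\times q$ matrix, and \cite{SF} leaves the converse of \eqref{LNobs} open.

Taking $N=2p$ in \eqref{rule} shows that this converse fails on every hyperbola with $p>1$. Theorem \ref{main} gives the correct statement on all hyperbolas with $p/q\le1/2$, and shows that the converse does hold at every density when $3/2<\beta\le2$. For higher orders it gives the exact answer in a range of densities that depends neither on $\beta$ nor on $n$.

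We now normalize the problem. Put $a=\alpha\beta$ and $c=\beta$, so that \eqref{adm} reads $a<\min(1,nc)$. From now on $N\ge0$ is an integer nearest to $c$, and
\[
\gamma=c-N,\qquad \eta=n|\gamma|/2 .
\]
By dilation and translation, $\G(Q_n;\alpha,\beta)$ is a frame if and only if $\G(g;a,1)$ is one, where
\begin{equation}\label{g}
g(x)=c^{n-1}Q_n\Big(\frac{x-nN/2}{c}\Big)
=\frac1{(n-1)!}\sum_{k=0}^n(-1)^k\binom nk\Big(x-kN-\big(k-\tfrac n2\big)\gamma\Big)_+^{n-1}.
\end{equation}
For a sequence $u=(u_j)_{j\in\Z}$ let $f_u=\sum_ju_j\,g(\cdot-j)$. For $t\in\R$, the points of $X=t+a\Z$ are called \emph{samples}. A \emph{null sequence} for $X$ is a bounded sequence $u\ne0$ such that $f_u=0$ on $X$. As $g$ is continuous and compactly supported, the following form of the Ron--Shen criterion \cite{RS} applies.

\begin{prop}[{\cite{GRS}, \cite[Theorem 3.2]{DZ}}]\label{crit}
$\G(g;a,1)$ fails to be a frame if and only if $t+a\Z$ has a null sequence for some $t\in\R$.
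\end{prop}

Since $g$ is real, the null sequence can be taken real.

\subsection{A rotation with a hole}
Consider the rotation $x\mapsto x+N$ of $\R/a\Z$, with the hole $\mathbf H=(-\eta,\eta)+a\Z$. Define
\[
\mathcal S=\{x:\ x+kN\notin\mathbf H\text{ for all }k\in\Z\},\qquad
\mathcal E=\bigcup_{j=1}^{N-1}\mathcal S\cap(\mathcal S-j).
\]
Thus $\mathcal S$ is the maximal invariant set outside the hole, and $\mathcal E=\emptyset$ if $N\le1$.

Given $X=t+a\Z$, call an integer $j$ \emph{free} if $\dist(j,X)\ge\eta$. The whole class $j+N\Z$ is free exactly when $j-t\in\mathcal S$. Hence, for $N\ge1$,
\begin{equation}\label{two}
\mathcal E\ne\emptyset\iff\text{for some $t$, two different residue classes modulo $N$ are free.}
\end{equation}

\begin{prop}\label{arith}
Let $N\ge2$. If $a\notin\Q$, then $\mathcal E\neq\emptyset$ if and only if $\gamma=0$. If $a=p/q$, then $\mathcal E\ne\emptyset$ if and only if $nq|\gamma|\le\min(\gcd(N,p),N-1)$.
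\end{prop}

\subsection{Connections between the rotation and the Gabor system}

\begin{thm}\label{link}
\begin{enumerate}
\item[(i)] If $\mathcal E\ne\emptyset$, then $\G(g;a,1)$ is not a frame.
\item[(ii)] If \textup{(A)}, \textup{(B)} or \textup{(C)} holds and $\G(g;a,1)$ is not a frame, then $\mathcal E\ne\emptyset$.
\end{enumerate}
\end{thm}

The plan behind this theorem is due to Dai and Zhu \cite{DZ}. For the Haar window they subtract neighbouring equations to obtain a mean value identity. They then follow a nearly maximal entry of the null sequence along an orbit that must avoid a hole. The greatest common divisor in \eqref{rule} has the same origin as in their theorem.

For the hat function, second differences give a mean value identity, but its weights vary and maximal entries need not propagate. Instead we show that the positive and negative parts of a null sequence satisfy the identity separately, and we compare their supports. For higher orders the same rigidity comes from counting zeros, or from an estimate that is uniform in $n$.

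\subsection{Organization of the rest of the paper}
Section \ref{s2} deduces Theorem \ref{main} from Theorem \ref{link}. Section \ref{s3} treats periodic null sequences and proves Theorem \ref{link}(i). Theorem \ref{link}(ii) is proved in Section \ref{s4} under (A) and (B), and in Section \ref{s5} under (C). The appendix proves Theorem \ref{limits}.

\section{Proof of the main result}\label{s2}

\begin{proof}[Proof of Proposition \ref{arith}]
If $\gamma=0$, the hole is empty and $\mathcal E$ is the whole circle. If $\gamma\ne0$ and $a\notin\Q$, every orbit is dense and $\mathcal S=\emptyset$.

Let $a=p/q$ and $d=\gcd(N,p)$. Then $N\Z+a\Z=\frac dq\Z$, so $\mathcal S=[\eta,\frac dq-\eta]+\frac dq\Z$, which is empty when $2\eta>d/q$. Therefore $\mathcal S$ meets $\mathcal S-j$ if and only if
\[
\dist\big(j,\tfrac dq\Z\big)\le \tfrac dq-2\eta .
\]
If $d<N$, the left side vanishes for $j=d$. If $d=N$, then $q$ is prime to $N$, so $jq$ runs through the nonzero residues modulo $N$ as $1\le j<N$. In that case the minimum of the left side is $1/q$. In both cases the condition becomes $2\eta q\le\min(d,N-1)$.
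\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The right side of \eqref{rule} is at most $a/n<1/2$. So only the integer nearest to $\beta$ can violate \eqref{rule}. All the assertions now follow from Proposition \ref{arith} and Theorem \ref{link}.
\end{proof}

\section{Periodic null sequences}\label{s3}

For $\gamma\ne0$ put $B(x)=|\gamma|^{-1}Q_n(x/\gamma)$. This is a continuous probability density, positive exactly on $(-\eta,\eta)$. The next identity is a form of the observation behind \eqref{LNobs} in \cite{LN}.

\begin{lem}\label{per}
Let $N\ge1$, and let $u$ be $N$-periodic with mean $\bar u$. Then
\begin{equation}\label{bumps}
f_u=(c^n-\gamma^n)\bar u+\gamma^n\sum_ju_jB(\cdot-j),
\end{equation}
where the last term is read as $0$ if $\gamma=0$.
\end{lem}

\begin{proof}
For any $u$, formula \eqref{g} gives
\begin{equation}\label{jumps}
f_u^{(n)}=\sum_j\sum_{k=0}^n(-1)^k\binom nk u_{j-kN}\,\delta_{j+(k-n/2)\gamma},
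\end{equation}
where $\delta_x$ is the unit mass at $x$. If $u_{j-kN}=u_j$, this is also the $n$th derivative of $\gamma^n\sum_ju_jB(\cdot-j)$. The two functions therefore differ by a periodic polynomial, that is, by a constant. Taking means and using $\int g=c^n$ identifies the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{link}(i)]
Choose $t$ and two free classes as in \eqref{two}. Let $u$ be $1$ on the first class, $-1$ on the second, and $0$ elsewhere. By \eqref{bumps}, $u$ is a null sequence. Now apply Proposition \ref{crit}.
\end{proof}

\begin{lem}\label{perconv}
Suppose that $0<n|\gamma|\le a\le1/2$ and that $X$ has an $N$-periodic null sequence $u$. Then $\mathcal E\ne\emptyset$.
\end{lem}

\begin{proof}
Since $a<nc$, we have $|\gamma|<c$ and $N\ge1$. The interval $[\eta,1-\eta]$ has length at least $a$, so it contains a sample. Evaluating \eqref{bumps} there gives $\bar u=0$. Hence $u$ is nonzero on at least two classes modulo $N$. The functions $B(\cdot-j)$ have disjoint supports, so every $j$ with $u_j\neq0$ is free. Now use \eqref{two}.
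\end{proof}

\section{Null sequences I: the hat function}\label{s4}

In this section $n=2$, so $\eta=|\gamma|$. Let $u$ be a real null sequence for $X$. After shifting the index of $u$ by $N$, we may take $g(x)=(c-|x|)_+$.

\subsection{Proof of Theorem \ref{link}(ii) under (A)}
Let $a\le1/2$. For $E\subset\R$ put
\[
\mathcal N(E)=\{x\in X:\ |x-y|<a\text{ for some }y\in E\}.
\]
If $y$ is a sample, then $\mathcal N(\{y\})=\{y\}$. Otherwise $\mathcal N(\{y\})$ consists of the two samples next to $y$.

\begin{lem}\label{split}
Each of the sets $S^\pm=\{j:\pm u_j>0\}$ is unbounded above and below. The sets $\mathcal N(S^+)$ and $\mathcal N(S^-)$ are disjoint, and for $S=S^+$ and $S=S^-$,
\begin{equation}\label{inv}
\mathcal N(S)=\mathcal N(S+c)\cup\mathcal N(S-c).
\end{equation}
\end{lem}

\begin{proof}
Write $\Delta_h^2F=F(\cdot+h)-2F+F(\cdot-h)$. Then $(h-|x|)_+=\frac12\Delta_h^2|x|$. Since $\Delta_a^2$ and $\Delta_c^2$ commute, every sequence $v$ satisfies
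\begin{equation}\label{comm}
\Delta_a^2f_v=\Delta_c^2P_v,\qquad\text{where }P_v(x)=\sum_jv_j(a-|x-j|)_+ .
\end{equation}
In particular $2P_u(x)=P_u(x+c)+P_u(x-c)$ for $x\in X$.

Because $a\le1/2$, at most one term of $P_v(x)$ is nonzero. This gives the disjointness, and also $P_{|u|}=|P_u|$. By the triangle inequality and \eqref{comm}, $\Delta_a^2f_{|u|}\ge0$ on $X$. A bounded convex sequence on $\Z$ is constant, so $f_{|u|}$ is constant on $X$. The constant is positive, since $a<2c$ and $u\ne0$.

Let $u^\pm=(|u|\pm u)/2$. Both $f_{u^+}$ and $f_{u^-}$ equal half of that constant on $X$. Hence $S^+$ and $S^-$ both meet $(x-c,x+c)$ for every $x\in X$. Moreover \eqref{comm} gives
\[
2P_{u^\pm}(x)=P_{u^\pm}(x+c)+P_{u^\pm}(x-c),\qquad x\in X.
\]
All three terms are nonnegative, and comparing supports yields \eqref{inv}.
\end{proof}

\begin{lem}\label{runs}
Let $S=S^+$ or $S=S^-$. Then $2|\gamma|\le a$, and all but finitely many $j\in S$ are free and satisfy $j+N\in S$.
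\end{lem}

\begin{proof}
Split $\mathcal N(S)$ into maximal runs of consecutive samples. By Lemma \ref{split}, every run is finite and there are infinitely many runs. Their convex hulls are disjoint intervals. By \eqref{inv}, these intervals cover $S$, $S+c$ and $S-c$.

Let $I$ be one of the hulls, and let $r=\#(S\cap I)\ge1$. The run is $\mathcal N(S\cap I)$, so it has at most $2r$ samples and
\begin{equation}\label{len}
|I|\le(2r-1)a<r .
\end{equation}
Thus $I$ contains at most $r$ points of any coset of $\Z$. In particular $\#((S\pm c)\cap I)\le r$. On the other hand, the numbers of points of $S$ and of $S\pm c$ in any bounded interval differ by at most $c+1$. Summing over consecutive hulls, we see that $\#((S\pm c)\cap I)=r$, for both signs, for all but finitely many $I$.

Fix such an $I$, with left endpoint $y$. Then $S\cap I$ consists of consecutive integers $j_1<\dots<j_r$, and
\[
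(S\pm c)\cap I=\{j_1+\epsilon_\pm,\dots,j_r+\epsilon_\pm\},\qquad \epsilon_\pm\equiv\pm c\pmod 1 .
\]
By \eqref{len} and $2a\le1$, the three points $j_i$, $j_i+\epsilon_+$ and $j_i+\epsilon_-$ lie in
\begin{equation}\label{gap}
[\,y+i-1,\ y+(2r-1)a-(r-i)\,]\subset[\,y+(2i-2)a,\ y+(2i-1)a\,].
\end{equation}
The endpoints of the last interval are consecutive samples. So $|\epsilon_\pm|\le a\le1/2$.

The number $\epsilon_++\epsilon_-$ is an integer. If it were nonzero, we would have $|\epsilon_\pm|=a=1/2$, and $j_1$ would be a sample. The run would then have at most $2r-1$ samples, so $|I|\le r-1$. This forces $\epsilon_\pm=0$, a contradiction.

Hence $\epsilon_-=-\epsilon_+$, and \eqref{gap} gives $|\epsilon_+|\le a/2\le1/4$. Therefore $\epsilon_+=\gamma$. By \eqref{gap} again, each $j_i$ is free. Finally $j_i-\gamma\in S-c$, which says that $j_i+N\in S$.
\end{proof}

Since $2|\gamma|\le a<2c$, we have $N\ge1$. By Lemma \ref{runs}, each of $S^+$ and $S^-$ contains a progression $j,j+N,j+2N,\dots$ of free integers. The two progressions are disjoint, so they lie in different classes modulo $N$. A forward orbit of a rotation has the same closure as the full orbit, and the hole is open. Hence both classes are entirely free, and $\mathcal E\ne\emptyset$ by \eqref{two}. \qed

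\subsection{Proof of Theorem \ref{link}(ii) under (B)}
If $c=2$, then $\mathcal E\ne\emptyset$ by Proposition \ref{arith}.

Suppose next that $c+a/2<2$. For $|y|\le a/2$,
\[
g(y)-\sum_{k\ne0}g(y+k)=\min\big(c-|y|,\ 1-2|y|,\ 2-c-|y|\big)\ge m>0,
\]
with $m$ independent of $y$. Evaluating $f_u$ at a sample nearest to $j$ gives $|u_j|\le(1-m/c)\|u\|_\infty$ for all $j$. This is impossible, as $u\neq0$.

It remains to treat $c=2-\eta$ with $0<\eta\le a/2$. Here $N=2$. Put $v_j=(-1)^ju_j$, $d_j=v_{j+1}-v_j$ and $M=\sup_j|d_j|$. At a sample $j+\theta$, the equation $f_u=0$ reads
\begin{align}
d_j&=(1-\eta-\theta)d_{j-1}+(\theta-\eta)d_{j+1}&&\text{if }\eta\le\theta\le1-\eta,\label{mid}\\
(\eta-|\theta|)v_j&=(1-\eta+\theta)d_j-(1-\eta-\theta)d_{j-1}&&\text{if }|\theta|<\eta.\label{near}
\end{align}
Call $j$ \emph{good} if $[j+\eta,j+1-\eta]$ contains a sample, and \emph{bad} otherwise. For good $j$, equation \eqref{mid} gives
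\begin{equation}\label{contr}
|d_j|\le(1-2\eta)M .
\end{equation}
We claim that \eqref{contr} also holds for bad $j$.

If $j$ is bad, then neither $j$ nor $j+1$ is free, because every interval of length $1$ contains a sample. For an integer $j$ that is not free, there is exactly one sample $j+\theta_j$ with $|\theta_j|<\eta$, since $2\eta\le a$. For bad $j$, the samples $j+\theta_j$ and $j+1+\theta_{j+1}$ are consecutive. Hence
\[
\theta_{j+1}=\theta_j-\epsilon,\qquad\text{where }\epsilon=1-a>0.
\]
In particular, bad integers come in finite blocks. Let $k,\dots,l-1$ be a maximal block. Since $k-1$ and $l$ are good,
\begin{equation}\label{ends}
\theta_k+\epsilon\ge\eta,\qquad \theta_l-\epsilon\le-\eta .
\end{equation}

The function $\psi(\theta)=\log\frac{1-\eta+\theta}{1-\eta-\theta}$ is odd and increasing on $(-\eta,\eta)$. For $k-1\le j\le l$ put
\[
W_j=\exp\sum_{i=k}^j\psi(\theta_i),\qquad\Phi_j=W_jd_j .
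\]
Then \eqref{near} becomes $v_j=\lambda_j(\Phi_j-\Phi_{j-1})$ for $k\le j\le l$, with $\lambda_j>0$. Subtracting consecutive equations gives
\[
\lambda_{j+1}(\Phi_{j+1}-\Phi_j)-\lambda_j(\Phi_j-\Phi_{j-1})=\Phi_j/W_j,\qquad k\le j<l .
\]
So $\Phi$ has neither a positive maximum nor a negative minimum at such a $j$. Therefore $|\Phi_j|\le\max(|\Phi_{k-1}|,|\Phi_l|)$.

For $k\le j<l$, the inequalities \eqref{ends} give
\[
\theta_k+\theta_j=(\theta_k+\epsilon)+\theta_{j+1}>0,\qquad
\theta_{j+1}+\theta_l=\theta_j+(\theta_l-\epsilon)<0 .
\]
The $\theta_i$ form an arithmetic progression. Pairing terms from opposite ends, we find that $\sum_{i=k}^j\psi(\theta_i)\ge0\ge\sum_{i=j+1}^l\psi(\theta_i)$. That is, $W_j\ge\max(W_{k-1},W_l)$. It follows that $|d_j|\le\max(|d_{k-1}|,|d_l|)$, which proves the claim.

Thus $M=0$, and $v$ is a nonzero constant. By \eqref{near}, every integer is free, and so $\mathcal E\neq\emptyset$. \qed

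\section{Null sequences II: B-splines of arbitrary order}\label{s5}

If $\gamma=0$ and $N\ge2$, then $\mathcal E\ne\emptyset$. If $\gamma=0$ and $N=1$, there is nothing to prove, because $\G(Q_n;\alpha,1)$ is a frame for all $0<\alpha<1$ by \cite{KS}; see also \cite{AG}. So we assume $\gamma\ne0$. By Proposition \ref{crit} and Lemma \ref{perconv}, Theorem \ref{link}(ii) under (C) follows from the next statement.

\begin{prop}\label{rigid}
There is an absolute constant $0<\delta\le1/12$ with the following property. If $\gamma\ne0$, $a<\max(\delta,\frac1{n+1})$ and $u$ is a real null sequence for $X$, then $n|\gamma|\le a$ and $u$ is $N$-periodic.
\end{prop}

Write $e(x)=e^{2\pi ix}$, $\hat g(\zeta)=\int g(x)e(-\zeta x)\,dx$ and $\hat u(\xi)=\sum_ju_je(-j\xi)$. For $0<\xi<1$ and $\zeta\in\xi+\Z$, formula \eqref{g} gives
\begin{equation}\label{ghat}
\hat g(\zeta)=e^{-in\phi}r(\zeta)^n,\qquad r(\zeta)=\frac{\sin(\phi+\pi\gamma\zeta)}{\pi\zeta},\qquad\phi=\pi N\xi .
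\end{equation}
The zeros of $\hat g$ lie in $c^{-1}\Z$, and $c\notin\Z$, so no two of them differ by $1$. Hence the trigonometric polynomial $\sum_l|\hat g(\xi+l)|^2$ is strictly positive. It is the symbol of the convolution $u\mapsto(\langle f_u,g(\cdot-k)\rangle)_k$. Consequently $\|f_u\|_2$ is comparable to $\|u\|_2$ on $\ell^2$. By Wiener's lemma, also $f_u\not\equiv0$ for every bounded $u\ne0$.

\subsection{Proof of Proposition \ref{rigid} for $a<1/(n+1)$}
We use the classical count of the zeros of a spline by Rolle's theorem. The function $f=f_u$ is a nonzero $C^{n-2}$ spline of degree less than $n$. Its knots lie in
\[
\Xi=\Z+\{(k-n/2)\gamma:0\le k\le n\},
\]
which has at most $n+1$ points modulo $1$.

Let $(y,y')$ be a component of the interior of the support of $f$. Between any two zeros of $f$ in its closure, $f'$ takes both signs. So if a bounded subinterval contains $Z$ samples, the step function $f^{(n-1)}$ changes sign at least $Z-n+1$ times there. Sign changes occur only at knots, and $1/a>n+1$. Hence $(y,y')$ is bounded.

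Now let $Z$ be the number of samples in $(y,y')$, and let $M=\#(\Xi\cap[y,y'])$. The functions $f,\dots,f^{(n-2)}$ vanish at $y$ and $y'$. So $f'$ has at least $Z+1$ sign changes in $(y,y')$, and each further derivative up to $f^{(n-1)}$ has at least one more. Thus $Z+n-1\le M-2$.

Write $y'-y=h+\ell$ with $h\in\Z$ and $0\le\ell<1$, and let $M'=\#(\Xi\cap[y,y+\ell])\le n+1$. Then $Z\ge(h+\ell)/a-1$ and $M\le(n+1)h+M'$. Therefore
\[
0<\Big(\frac1a-n-1\Big)h+\frac\ell a\le M'-n\le1 .
\]
It follows that $M'=n+1$ and $\ell\le a$. So the numbers $(k-n/2)\gamma$, $0\le k\le n$, have representatives modulo $1$ in an interval of length $a<1/2$. The representatives for $k$ and $k+1$ must then differ by exactly $\gamma$. Hence $n|\gamma|\le a$.

Each interval $[j+\eta,j+1-\eta]$ now has length at least $1-a>na$. It contains at least $n$ samples and no interior knot, so $f$ vanishes on it. Consequently the part of the measure $f^{(n)}$ in $[j-\eta,j+\eta]$ annihilates the polynomials of degree less than $n$. Its $n+1$ equally spaced masses are therefore proportional to $(-1)^k\binom nk$. By \eqref{jumps}, $u_{j-N}=u_j$. \qed

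\subsection{An estimate that is uniform in the order}
Write $\|f\|_X^2=\sum_{x\in X}|f(x)|^2$.

\begin{lem}\label{unif}
There is an absolute constant $0<\delta\le1/12$ with the following property. If $\gamma\ne0$ and $a<\delta$, then there is $K=K(n,a,c)$ such that every finitely supported $u$ satisfies
\begin{align}
\|u_{\cdot+N}-u\|_2&\le K\|f_u\|_X,\label{e1}\\
\|u\|_2&\le K\|f_u\|_X\qquad\text{if }n|\gamma|>a.\label{e2}
\end{align}
\end{lem}

\begin{proof}
Let $f=f_u$. The letter $C$ denotes absolute constants. A small absolute constant $\varepsilon\in(0,1)$ is fixed in Case 2, and $\delta$ is chosen afterwards.

\medskip
\emph{Case 1: $n\gamma^2\ge\varepsilon$.} We prove a Bernstein inequality, which is a standard route to sampling estimates; see \cite{GS1} for its use with B-splines.

Fix $\xi$, and put
\[
\theta=\pi\gamma,\qquad s_l=\sin(\phi+\theta(\xi+l)),\qquad M=\max(|r(\xi)|,|r(\xi-1)|),\qquad D_l=\frac{|\sin l\theta|}{l|\sin\theta|}.
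\]
We have $s_l\sin\theta=s_0\sin(l+1)\theta-s_{-1}\sin l\theta$ for all $l\in\Z$. Also $|s_0|\le\pi M\xi$ and $|s_{-1}|\le\pi M(1-\xi)$. Since $(l+1)\xi+l(1-\xi)=l+\xi$ and $l\xi+(l+1)(1-\xi)=l+1-\xi$, we obtain
\begin{equation}\label{central}
|r(\xi+l)|,\ |r(\xi-1-l)|\le M\max(D_l,D_{l+1}),\qquad l\ge1 .
\end{equation}

For $l\ge2$ we claim that
\[
l^2/\sin^2l\theta-1/\sin^2\theta\ge l^2/4 .
\]
If $l|\theta|<\pi$, the left side is at least $(l^2-1)/3$, because $1/\sin^2x-1/x^2$ increases from $1/3$ on $(0,\pi)$. If $l|\theta|\ge\pi$, use $|\sin\theta|\ge2|\gamma|\ge2/l$. The claim gives $D_l^{-2}\ge1+l^2\gamma^2$. Hence
\[
D_l^{2n}\le\Big(\binom n2l^4\gamma^4\Big)^{-1}\le\frac4{\varepsilon^2l^4},
\]
and the final bound is also true for $l=1$.

By \eqref{central}, $\sum_{\zeta\in\xi+\Z}\zeta^2r(\zeta)^{2n}\le C\varepsilon^{-2}M^{2n}$. Plancherel's theorem now yields $\|f'\|_2\le C\varepsilon^{-1}\|f\|_2$. Comparing $f$ with its value at the preceding sample gives
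\[
\|f\|_2\le\sqrt a\,\|f\|_X+a\|f'\|_2 .
\]
If $\delta$ is small in terms of $\varepsilon$, we conclude that $\|u\|_2\le K\|f\|_X$. This implies both assertions.

\medskip
\emph{Case 2: $n\gamma^2<\varepsilon$.} We split $f$ into narrow bumps at the integers and a remainder. The samples near the half-integers will control the remainder. The samples near the integers will control the bumps.

\smallskip
\emph{Step 1: the splitting.} Let $\mu_k$ be the law of a sum of $n$ independent random variables, of which $n-k$ are uniform on $[-|\gamma|/2,|\gamma|/2]$ and $k$ are uniform on $\{\pm\gamma/2\}$. Each $\mu_k$ is symmetric and has variance at most $\varepsilon$. The density of $\mu_0$ is $B$, and $\mu_1$ has a bounded density $B_1$. Expanding the sine in \eqref{ghat} gives
\[
r(\zeta)^n=A_0\hat B(\zeta)+s(\zeta),\qquad s(\zeta)=\sum_{k=1}^nA_k\zeta^{-k}\hat\mu_k(\zeta),\qquad
A_k=\binom nk(\gamma\cos\phi)^{n-k}\Big(\frac{\sin\phi}\pi\Big)^k .
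\]
Put $\sigma=\sigma(\xi)=\max(|s(\xi)|,|s(\xi-1)|)$. For small $\varepsilon$ we have $\hat\mu_k\ge1/2$ on $[-1,1]$. The numbers $\xi$ and $\xi-1$ have opposite signs, so at one of them no two terms of $s$ have opposite signs. Hence
\begin{equation}\label{Ak}
\sum_{k\ge1}|A_k|\le2\sigma .
\end{equation}

Let $U=e^{-in\phi}\hat u$, $\Sigma=\|\sigma U\|_{L^2(0,1)}$ and $S_\xi(x)=\sum_{\zeta\in\xi+\Z}s(\zeta)e(\zeta x)$. Fourier inversion and Poisson summation give $f=f_0+f_1$, where
\[
f_0=\sum_jv_jB(\cdot-j),\quad \hat v=A_0U,\qquad\qquad f_1(x)=\int_0^1U(\xi)S_\xi(x)\,d\xi .
\]

\smallskip
\emph{Step 2: the remainder.} Let $J=[\frac13,\frac23]$. We claim that for small $\varepsilon$,
\begin{gather}
\Sigma\le C\|f_1\|_{L^2(J+\Z)},\label{low}\\
f_1'=h+\sum_jw_jB_1(\cdot-j)\quad\text{with}\quad\|f_1\|_2+\|h\|_2+\|w\|_2\le C\Sigma .\label{up}
\end{gather}

For $k\ge1$ let $E_k(x)=\sum\zeta^{-k}e(\zeta x)$, summed over $\zeta\in\xi+\Z$ with $|\zeta|>1$. As distributions,
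\begin{equation}\label{Ek}
E_1'=2\pi i\Big(\sum_je(j\xi)\delta_j-e(\xi x)-e((\xi-1)x)\Big),\qquad E_{k+1}'=2\pi iE_k .
\end{equation}
Moreover $\|E_1\|_{L^2(0,1)}\le C$, and $|E_k|\le C$ for $k\ge2$. It follows that
\[
|E_k^{(m)}|\le C(2\pi)^m\quad\text{on }\R\setminus\Z,\qquad k\ge1,\ m\ge0 .
\]
Put $T(x)=s(\xi)e(\xi x)+s(\xi-1)e((\xi-1)x)$, and compare
\[
S_\xi=T+\sum_{k\ge1}A_k\,\mu_k*E_k\qquad\text{with}\qquad H=T+\sum_{k\ge1}A_kE_k .
\]
By \eqref{Ak}, $|H^{(m)}|\le C(2\pi)^m\sigma$ on $(0,1)$ for all $m$. By orthogonality, $\|H\|_{L^2(0,1)}\ge\sigma$.

When $\sigma\ne0$, the restriction of $H/\sigma$ to $(0,1)$ therefore extends to an entire function bounded by $Ce^{2\pi|z|}$, with norm at least $1$ in $L^2(0,1)$. Such functions form a compact family, and none of them vanishes identically on $J$. Hence $\sigma\le C\|H\|_{L^2(J)}$.

For $x\in J$ we have $|E_k(x-y)-E_k(x)|\le C|y|$ for all $y$. So $|S_\xi-H|\le C\sqrt\varepsilon\,\sigma$ on $J$, and for small $\varepsilon$,
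\[
\sigma\le C\|S_\xi\|_{L^2(J)} .
\]
Furthermore, \eqref{Ak} and \eqref{Ek} give
\[
|S_\xi|\le C\sigma,\qquad \Big|S_\xi'-2\pi iA_1\sum_je(j\xi)B_1(\cdot-j)\Big|\le C\sigma .
\]
Since $S_\xi(x+j)=e(j\xi)S_\xi(x)$, Parseval's identity in $j$ turns these three bounds into \eqref{low} and \eqref{up}, with $\hat w=2\pi iA_1U$.

\smallskip
\emph{Step 3: the tails of the bump.} Put $\tau=2\sum_{k\ge0}B(k+\frac14)$. The function $B$ is even and log-concave, being a convolution of such functions. So it is nonincreasing on $[0,\infty)$, and $B(0)B(x+y)\le B(x)B(y)$ for $x,y\ge0$. For small $\varepsilon$, Chebyshev's inequality gives
\[
B(0)\ge\mu_0\big([-\tfrac12,\tfrac12]\big)\ge\tfrac12,\qquad
\sum_{k\ge0}B(k+\tfrac18)\le16\,\mu_0\big([\tfrac1{16},\infty)\big)\le C\varepsilon .
\]
Therefore
\begin{equation}\label{tau}
\tau\le C\varepsilon B(1/8)\le C\varepsilon B(a/2).
\end{equation}

\smallskip
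\emph{Step 4: sampling.} Let $J^*=[\frac14,\frac34]$. For $x\in J+j$, let $x^*$ be the sample with $x^*\le x<x^*+a$. It lies in $J^*+j$, because $a<1/12$. By \eqref{up},
\[
|f_1(x)|\le|f(x^*)|+\sum_k|v_k|\sup_{J^*+j-k}B+\int_{x^*}^{x^*+a}|h|+\sum_k|w_k|\,\mu_1(J^*+j-k).
\]
The two sums are convolutions on $\Z$. Their kernels have $\ell^1$ norms $\tau$ and $\mu_1(J^*+\Z)\le16\varepsilon$. Taking norms in $L^2(J+\Z)$ and using \eqref{low}, we get
\[
\Sigma\le C\big(\|f\|_X+\tau\|v\|_2+(a+\varepsilon)\Sigma\big).
\]
If $\varepsilon$ and $\delta$ are small, this gives
\begin{equation}\label{Sig}
\Sigma\le C(\|f\|_X+\tau\|v\|_2).
\end{equation}

Next let $x_j$ be a sample nearest to $j$. These samples are distinct, and
\[
B(a/2)|v_j|\le|f(x_j)|+\int_{j-1/2}^{j+1/2}\big(|f_1|+|f_1'|\big)+\sum_{k\ne j}|v_k|B\big(|j-k|-\tfrac12\big).
\]
Taking $\ell^2$ norms and using \eqref{up} and \eqref{Sig}, we find
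\[
B(a/2)\|v\|_2\le C(\|f\|_X+\tau\|v\|_2).
\]
Now fix $\varepsilon$ so small that, by \eqref{tau}, the last term is at most half of the left side. Together with \eqref{tau} and \eqref{Sig}, this yields
\begin{equation}\label{final}
\Sigma+B(a/2)\|v\|_2\le C\|f\|_X .
\end{equation}
This includes the case $B(a/2)=0$, in which $\tau=0$.

Finally, let $m_0=\min(|\gamma|,1/\pi)$, so that $|\gamma\cos\phi|+|\sin\phi|/\pi\ge m_0$. By \eqref{Ak} and the binomial theorem,
\[
2\sigma\ge m_0^{n-1}|\sin\phi|/\pi,\qquad 2\sigma+|A_0|\ge m_0^n .
\]
Since $|e(N\xi)-1|=2|\sin\phi|$, the first inequality and \eqref{final} give \eqref{e1}. If $n|\gamma|>a$, then $B(a/2)>0$, and the second inequality gives \eqref{e2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid} for $a<\delta$]
Let $u^R_j=u_jQ_2(j/R)$. For $x\in X$ we have $f_u(x)=0$, and so
\[
f_{u^R}(x)=\sum_ju_j\big(Q_2(j/R)-Q_2(x/R)\big)g(x-j)=O(1/R).
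\]
Only $O(R)$ of these values are nonzero. Hence $\|f_{u^R}\|_X\to0$ as $R\to\infty$, while $u^R\to u$ pointwise. By \eqref{e1}, $u$ is $N$-periodic. If $n|\gamma|>a$, then \eqref{e2} would give $u=0$.
\end{proof}

This completes the proof of Theorem \ref{link}, and hence of Theorem \ref{main}.

\section{Appendix: Proof of Theorem \ref{limits}}

(i). Here $\dist(\beta,\Z)=1/2$, so \eqref{rule} holds. Put $p=d+1$ and $z=e(1/3)$. Then $p=2da$ and $c=3da$.

The sequences with $u_{j+p}=zu_j$ form a space of dimension $d+1$. For such $u$, the values $y_m=f_u(ma)$ satisfy $y_{m+2d}=zy_m$. Each of the $d$ solutions of $\zeta^d=\bar z$ satisfies $\zeta^{2d}=z$, $\zeta^{3d}=1$ and $\zeta\ne1$. Therefore
\[
\sum_{m=0}^{2d-1}\zeta^{-m}y_m=\sum_{j=0}^{p-1}u_j\sum_{m\in\Z}\zeta^{-m}g(ma-j)=0,
\]
because the indicator of an interval of length $3da$ is a convolution factor of $g$. So the range of $u\mapsto y$ has dimension at most $d$, and there is a null sequence.

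\medskip
(ii). Let $a=4/5$, $K=5k+1$ and $c=Ka+s/10$ with $|s|<1/2$. Then $c$ lies between $4k+0.75$ and $4k+0.85$. The right side of \eqref{rule} is at most $0.4$, and it equals $0.1$ at the integer $4k+1$. So \eqref{rule} holds.

As in Section \ref{s4}, take $g(x)=(c-|x|)_+$. Let $F$ be the piecewise linear interpolant of a sequence $(F_j)_{j\in\Z}$, and let $u_j=F_{j+1}-2F_j+F_{j-1}$. Then $f_u=\Delta_c^2F$. Put
\[
x_m=(8m+1)/10,\qquad L_m(s)=10F(x_m+s/10).
\]
Since $\dist(x_m,\Z)\ge1/10$, we have $2L_m(0)=L_m(s)+L_m(-s)$. Hence
\begin{equation}\label{tel}
10f_u(x_m)=\big(L_{m+K}(s)-L_m(-s)\big)-\big(L_m(s)-L_{m-K}(-s)\big).
\end{equation}

Let $\zeta=\rho^2=C+iS$ be a $K$th root of unity with $S\ne0$. Given complex numbers $V$ and $Y$, define $F$ by
\[
F_1=\rho V,\qquad F_2=\rho^3Y,\qquad F_{1-j}=\overline{F_j},\qquad F_{j+4}=\zeta^5F_j .
\]
Since $\zeta^5\ne1$, the sequence $u$ is bounded and nonzero whenever $(V,Y)\ne(0,0)$.

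The numbers $\ell_m(s)=\rho^{1-2m}L_m(s)$ are $5$-periodic in $m$ and satisfy $\ell_{1-m}(-s)=\overline{\ell_m(s)}$. Explicitly,
\begin{gather*}
\ell_1(s)=(1-s)\bar\zeta\bar V+(9+s)V,\qquad
\ell_2(s)=(3-s)\bar\zeta V+(7+s)Y,\\
\ell_3(s)=(5-s)\bar\zeta Y+(5+s)\zeta\bar Y .
\end{gather*}
Put $D_m=\ell_{m+1}(s)-\ell_m(-s)$. Then $L_{m+K}(s)-L_m(-s)=\rho^{2m-1}D_m$, and $D_{-m}=-\overline{D_m}$. If $D_0=D_1=D_2$, all the $D_m$ are therefore equal, and \eqref{tel} vanishes for every $m$.

Write $V=v+iSw$ and $Y=y+iSz$ with $v,w,y,z$ real. Taking real and imaginary parts, the equations $D_0=D_1=D_2$ become
\begin{align*}
\big((2-2s)C-9+s\big)v+(7+s)y+4(1-C^2)w&=0,\\
-(3+s)Cv+(10C-7+s)y+(1-C^2)\big(10z-(3+s)w\big)&=0,\\
(7+s)z-\big(27+s-(6-2s)C\big)w&=0,\\
(5-s)v+2sy-\big(18+2s+(1+3s)C\big)w-(7-s+2sC)z&=0.
\end{align*}
The determinant $D(C,s)$ of this system is a real polynomial that does not depend on $k$.

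For $s=0$, the first, third and fourth equations are solved by
\[
w=7,\qquad z=27-6C,\qquad v=7(9-C),\qquad y=77-27C+6C^2 .
\]
Substituting in the second shows that $D(C,0)$ is a nonzero constant multiple of
\[
(C-1)(12C^2-42C+29).
\]
It has the simple root $C_0=(21-\sqrt{93})/12\in(0,1)$. For $s=-7$ the system is block triangular, and $D(C,-7)$ is a nonzero constant multiple of $(1-C)^3$. So $D(C_0,\cdot)$ is not the zero polynomial.

By the implicit function theorem, there is a nonconstant analytic function $C(s)$ near $s=0$ with $C(0)=C_0$ and $D(C(s),s)=0$. Its values for small $|s|$ cover an interval in $(0,1)$. For large $k$ this interval contains at least $\kappa k$ distinct numbers $\cos(2\pi j/K)$. Each of them gives a different value of $s$ and a null sequence. Proposition \ref{crit} finishes the proof. \qed

\end{document}
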